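\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf\Large The Full Range of Bifractional Brownian Motion, and\\[.25cm]
Particle Systems for Weighted Fractional Brownian Motion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve two open problems on extensions of fractional Brownian motion. The first is the existence problem for bifractional Brownian motion, with covariance
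$$
(|x|^{2H}+|y|^{2H})^K-|x-y|^{2HK},
$$
which was open for $H>1$. We prove that for $H>1$ the process exists on $\R^d$, $d\ge1$, if and only if $HK<1$ and
$$
\frac{\Gamma(1-K/2)^2}{\Gamma(1-K)}\le
\frac{\Gamma(1-HK/2)^2}{\Gamma(1-HK)}\cdot\frac{\Gamma(d/2)\Gamma(d/2+HK)}{\Gamma((d+HK)/2)^2}.
$$
On the half-line it exists if and only if $K\le\bar K(H)$, where $\bar K(H)$ is given by the unique solution of two explicit equations. This proves a conjecture of Egorov. The second problem concerns weighted fractional Brownian motion, with covariance
$$
\int_0^{s\wedge t}u^a[(t-u)^b+(s-u)^b]\,du .
$$
We obtain this process from particle systems for all admissible $a$ and $b$, and we classify the fluctuation limits of the occupation time of a site for Poisson systems of independent Markov chains.
\end{abstract}

\section{Introduction}

Bojdecki, Gorostiza and Talarczyk \cite{BGT1} asked three questions about Gaussian processes that extend fractional Brownian motion (fBm): for which parameters they exist, what properties they have, and whether they come from stochastic models for all those parameters. They answered the first two for weighted fBm and for an extension of sub-fractional Brownian motion, and they posed the third as a problem. They also discussed bifractional Brownian motion, whose range they determined for $H=1/2$. In this paper we answer the first question for bifractional Brownian motion and the third for weighted fBm.

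The rest of the Introduction describes earlier work and our results. Sections 2 and 3 are independent of each other.

{\it Bifractional Brownian motion} (bfBm) was introduced by Houdr\'e and Villa \cite{HV}. It is the centered Gaussian process with covariance
\begin{equation}\label{R}
R_{H,K}(x,y)=(|x|^{2H}+|y|^{2H})^K-|x-y|^{2HK},\qquad H,K>0
\end{equation}
(we omit the usual factor $2^{-K}$), indexed by $\R_+$, $\R$ or $\R^d$. For $H\le1$ it exists if and only if $K\le2$ and $HK\le1$. Sufficiency is due to \cite{HV} and to Bardina and Es-Sebaiy \cite{BES}, whose arguments apply in every dimension, and necessity is proved in \cite{LV}.

The case $H>1$ was studied by Lifshits and Volkova \cite{LV}. On $\R_+$ they reduced existence to an inequality between two spectral densities at all frequencies, and they tested this inequality numerically. Their computations support a conjecture of D.S.~Egorov: for every $H>1$ there is a threshold $\bar K(H)\in(0,1/H)$ that separates existence from non-existence. They left existence on $\R$ and on $\R^d$ as open problems. Durieu and Wang \cite{DW} obtained existence on $\R_+$ for $2HK=1$, and Talarczyk \cite{T} for $2HK\le1$; she also showed that $2HK\le1$ is asymptotically necessary as $H\to\infty$. We know of no earlier existence result for $H>1$ on $\R$, or for $H>1$ and $2HK>1$ on $\R_+$.

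We determine the range on all these index sets. On $\R^d$ it is given by a single inequality between values of the Gamma function (Theorem \ref{TRd}). In particular, every $H$ is possible when $d\le2$, while for $d\ge3$ there is an explicit finite upper limit for $H$. On $\R_+$ we prove Egorov's conjecture, identify $\bar K(H)$, and find its asymptotics at both ends (Theorem \ref{Thalf}). The main point is that the quotient of the two spectral densities has only one local minimum. On $\R^d$ this quotient also equals $1$ at a certain imaginary frequency, and the two facts together reduce the problem to the frequency $0$. We also show that bfBm with $2HK=1$ and $K<1$ is a semimartingale, which corrects a statement in \cite{RT}.

{\it Weighted fractional Brownian motion} (wfBm) is the centered Gaussian process on $\R_+$ with covariance
\begin{equation}\label{Q}
Q_{a,b}(s,t)=\int_0^{s\wedge t}u^a[(t-u)^b+(s-u)^b]\,du .
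\end{equation}
By \cite[Theorem 2.1]{BGT1}, it exists if and only if
\begin{equation}\label{range}
a>-1,\qquad -1<b\le1,\qquad |b|\le1+a .
\end{equation}
It first appeared as a limit of occupation time fluctuations of Poisson systems of stable particles \cite{BGT2,BGT3}, but only for $a\le0$ and $0<b\le1/2$. Bojdecki and Talarczyk \cite{BT} later found particle models for fBm, sub-fractional and negative sub-fractional Brownian motion in their full ranges. Their results do not cover wfBm with $a\neq0$.

We obtain the whole range (\ref{range}). For $0<b<1$, one system of nearest-neighbor random walks produces two independent processes. The occupation time of the origin gives wfBm with parameters $(a,b)$, and the current through the origin gives wfBm with parameters $(a,-b)$. The condition $|b|\le1+a$ says exactly that this system has infinitely many particles. We deduce this from a necessary and sufficient condition for convergence that holds for arbitrary Markov chains. It is an analogue, for infinite systems, of the theorem of Darling and Kac \cite{DK} on a single particle. The use of the current is suggested by the classical appearance of fBm with Hurst parameter $1/4$ in one-dimensional systems (see \cite{DGL}).

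\section{Bifractional Brownian motion}

\subsection{Results}

Throughout this section we write
$$
\beta=HK,\qquad \psi=\Gamma'/\Gamma .
$$
We begin with the line and the Euclidean spaces.

\begin{theorem}\label{TRd}
Let $H>1$, $K>0$ and $d\ge1$. The kernel $R_{H,K}$ is positive-definite on $\R^d$ if and only if $\beta<1$ and
\begin{equation}\label{main}
\frac{\Gamma(1-K/2)^2}{\Gamma(1-K)}\le
\frac{\Gamma(1-\beta/2)^2}{\Gamma(1-\beta)}\cdot\frac{\Gamma(d/2)\Gamma(d/2+\beta)}{\Gamma((d+\beta)/2)^2}.
\end{equation}
\end{theorem}

\begin{corollary}\label{Cor}
For $H>1$, the set of $K$ for which bfBm exists on $\R^d$ is either empty or an interval $(0,K_d(H)]$. It is non-empty if $d\le2$, and $K_1(H)>1/(2H)$. If $d\ge3$, it is non-empty if and only if
$$
H<H_d=\Bigl(1-\frac{6}{\pi^2}\,\psi'(d/2)\Bigr)^{-1/2}.
$$
\end{corollary}

For the half-line we need two functions of $u\in\R$, defined for $H>1$ and $\beta<1$:
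\begin{align}
A_+(u)&=\frac2\pi\,\Gamma(2\beta)\sin(\pi\beta)\cosh(\pi u)\,|\Gamma(1-\beta+iu)|^2,\label{Aplus}\\
B(u)&=\frac1{\Gamma(1-K)}\,\Bigl|\Gamma\Bigl(1-\frac{\beta+iu}{2H}\Bigr)\Bigr|^2.\label{B}
\end{align}

\begin{theorem}\label{Thalf}
Let $H>1$.

\noindent(1) The system
\begin{equation}\label{system}
A_+(u)=B(u),\qquad A_+'(u)=B'(u)
\end{equation}
has exactly one solution $(K,u)=(\bar K(H),\bar u(H))$ in $(0,1/H)\times(0,\infty)$.

\noindent(2) $R_{H,K}$ is positive-definite on $\R_+$ if and only if $K\le\bar K(H)$.

\noindent(3) $H\bar K(H)$ is continuous and strictly decreasing in $H$, with values in $(1/2,1)$.

\noindent(4) As $H\to\infty$,
\begin{equation}\label{large}
2H\bar K(H)=1+\frac{\log2}{\log H-\frac12\log\log H+O(1)} .
\end{equation}
(5) As $H\searrow1$,
$$
1-\bar K(H)\sim\frac{\lambda_0}{\lambda_0-1}(H-1),\qquad
\lambda_0=\min_{u>0}\frac{\cosh\pi u}{u\sinh(\pi u/2)}\approx4.81 .
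$$
\end{theorem}

\begin{remark}
{\rm (a) The two thresholds arise in different ways. On $\R^d$ positive definiteness is lost at the frequency $0$, and on $\R_+$ it is lost at the non-zero frequencies $\pm\bar u(H)$. Numerically, $K_1(2)\approx0.29$ and $\bar K(2)\approx0.42$.

\noindent(b) We have $H_3=\pi/\sqrt{24-2\pi^2}$, $H_4=\pi/\sqrt6$, and $H_d\to1$ as $d\to\infty$. So the classical range, with $H\le1$, is exactly the range that is common to all dimensions.

\noindent(c) Talarczyk \cite{T} noted a discrepancy between her asymptotic bound $1/2$ for $HK$ and the computations of \cite{LV}, which suggest the limit $0.6$. It is explained by the logarithmic rate in (\ref{large}). For $H=100$ that formula, without the term $O(1)$, gives $H\bar K\approx0.59$.}
\end{remark}

It is stated in \cite{RT} that bfBm with $2HK=1$ and $H,K<1$ is not a semimartingale, and in \cite{T} the same is expected for $H>1$. The opposite is true. (For $2HK=1$ and $1<K<2$ the semimartingale property was proved in \cite{BES}.)

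\begin{proposition}\label{Psemi}
If $2HK=1$ and $K<1$, then bfBm on $\R_+$ is a semimartingale in its natural filtration.
\end{proposition}

\subsection{Proofs}

Let $H>1$. As $t\to\infty$,
$$
R_{H,K}(1,t)\ge t^{2\beta}-(t-1)^{2\beta}\sim2\beta t^{2\beta-1},\qquad
\bigl(R_{H,K}(1,1)R_{H,K}(t,t)\bigr)^{1/2}=2^Kt^\beta .
$$
Hence the Cauchy--Schwarz inequality fails if $\beta>1$, and also if $\beta=1$, since then $K<1$. So, until the proof of Proposition \ref{Psemi}, we assume $H>1$ and $\beta<1$. In particular $K<1$.

We use the decomposition of Lei and Nualart \cite{LN}: $R_{H,K}(x,y)=S(x,y)-\Theta(|x|,|y|)$, where
$$
S(x,y)=|x|^{2\beta}+|y|^{2\beta}-|x-y|^{2\beta},\qquad
\Theta(s,t)=s^{2\beta}+t^{2\beta}-(s^{2H}+t^{2H})^K .
$$
For a symmetric kernel $C$ on $(0,\infty)$ which is homogeneous of degree $2\gamma$, put
$$
\widetilde C(\tau)=e^{-\gamma\tau}C(1,e^\tau),\qquad
\widehat C(u)=\int_\R e^{iu\tau}\widetilde C(\tau)\,d\tau .
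$$
If $\widetilde C$ is continuous and integrable, then by Bochner's theorem $C$ is positive-definite if and only if $\widehat C\ge0$. Both $\widetilde S$ and $\widetilde\Theta$ decay exponentially. Their transforms are computed in \cite[Sections 4.3 and 4.4]{LV}. By the reflection formula for $\Gamma$, they can be written as
\begin{equation}\label{LVform}
\widehat S(u)=\frac{2\beta}{\beta^2+u^2}A_+(u),\qquad
\widehat\Theta(u)=\frac{2\beta}{\beta^2+u^2}B(u).
\end{equation}
Thus bfBm exists on $\R_+$ if and only if $A_+\ge B$. This is Proposition 4.1 of \cite{LV}. The first lemma gives an analogous criterion on $\R^d$. It splits Lévy's fractional Brownian field into its radial part and the rest. For $d=1$ these are the even and odd parts of fBm \cite{DZ}, and the even part is sub-fractional Brownian motion.

\begin{lemma}\label{Lcrit}
$R_{H,K}$ is positive-definite on $\R^d$ if and only if $A_d\ge B$ on $\R$, where
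$$
A_d(u)=\frac{\Gamma(d/2)\Gamma(d/2+\beta)}{\Gamma(1-\beta)}
\left|\frac{\Gamma(1-(\beta+iu)/2)}{\Gamma((d+\beta+iu)/2)}\right|^2 .
$$
\end{lemma}

\pf{Proof} Let $\omega$ be uniformly distributed on the unit sphere of $\R^d$, and let $\Omega(r)=Ee^{ir\omega_1}$. For $0<\operatorname{Re}z<2$ we have the classical formula
$$
\mathcal M(z):=\int_0^\infty(1-\Omega(r))\,r^{-1-z}dr
=\frac{2^{-z}\,\Gamma(d/2)\Gamma(1-z/2)}{z\,\Gamma((d+z)/2)} .
$$
By scaling, $|x|^{2\beta}=\mathcal M(2\beta)^{-1}\int_0^\infty E(1-e^{irx\cdot\omega})r^{-1-2\beta}dr$. Hence
$$
S(x,y)=\frac1{\mathcal M(2\beta)}\int_0^\infty
E\bigl[(1-e^{irx\cdot\omega})(1-e^{-iry\cdot\omega})\bigr]r^{-1-2\beta}dr .
$$
The expectation equals $(1-\Omega(r|x|))(1-\Omega(r|y|))$ plus the covariance of $e^{irx\cdot\omega}$ and $e^{iry\cdot\omega}$. Therefore $S(x,y)-S_d(|x|,|y|)$ is positive-definite, where
$$
S_d(s,t)=\frac1{\mathcal M(2\beta)}\int_0^\infty(1-\Omega(rs))(1-\Omega(rt))\,r^{-1-2\beta}dr .
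$$
So $R_{H,K}$ is positive-definite on $\R^d$ if $S_d-\Theta$ is positive-definite on $\R_+$. The converse also holds, because $(S_d-\Theta)(s,t)$ is the average of $R_{H,K}(x,y)$ over the spheres $|x|=s$ and $|y|=t$.

Finally, $\widetilde S_d(\tau)=\mathcal M(2\beta)^{-1}\int g(v)g(v+\tau)dv$, where $g(v)=e^{-\beta v}(1-\Omega(e^v))$ is bounded and integrable. Consequently
$$
\widehat S_d(u)=\frac{|\mathcal M(\beta+iu)|^2}{\mathcal M(2\beta)}=\frac{2\beta}{\beta^2+u^2}A_d(u),
$$
and the lemma follows from (\ref{LVform}). \fin

Let $A$ denote either $A_+$ or $A_d$, and put
$$
\Phi(y)=\log\frac{A(\sqrt y)}{B(\sqrt y)},\qquad y\ge0 .
$$
In both cases bfBm exists if and only if $\Phi\ge0$ on $[0,\infty)$. Euler's product for $\Gamma$ gives, for $\xi,\eta>0$,
$$
\frac{|\Gamma(\frac{\xi+\eta}2+iv)|^2}{\Gamma(\xi)\Gamma(\eta)}
=\prod_{n\ge0}\frac{(n+\xi)(n+\eta)}{(n+\frac{\xi+\eta}2)^2+v^2}.
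$$
With $y=u^2$ and $e_x(y)=(x^2+y)/(x^2-\beta^2)$, this yields
\begin{equation}\label{prod}
\frac1{B(u)}=\prod_{n\ge1}e_{2Hn-\beta}(y),\qquad
A_d(u)=\prod_{n\ge1}\frac{e_{2n+d-2+\beta}(y)}{e_{2n-\beta}(y)} .
\end{equation}
Using also the product for $\cosh$, we get
\begin{equation}\label{prod2}
A_+(u)=A_+(0)\prod_{n\ge1}\frac{1+y/(n-\frac12)^2}{1+y/(n-\beta)^2}.
\end{equation}
All the subscripts in (\ref{prod}) are larger than $\beta$. So in the case of $\R^d$ these products extend $\Phi$ to a smooth function on $I=[-\beta^2,\infty)$, and
\begin{equation}\label{anchor}
\Phi(-\beta^2)=0 .
\end{equation}
In the case of $\R_+$ we put $I=[0,\infty)$. The next lemma is the key step. Its last part is a standard variation-diminishing argument (see \cite{Ka}).

\begin{lemma}\label{Lshape}
There is $y_0\in I$ such that $\Phi'(y)<0$ for $y\in I$, $y<y_0$, and $\Phi'(y)>0$ for $y>y_0$. If $\beta\le1/2$ and the index set is $\R_+$ or $\R$, then $\Phi'>0$ on $I$.
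\end{lemma}

\pf{Proof} Let $p_n=2Hn-\beta$, and let
$$
(q_n,r_n)=\begin{cases}(n-\frac12,\ n-\beta)&\text{for }\R_+,\\
(2n+d-2+\beta,\ 2n-\beta)&\text{for }\R^d.\end{cases}
$$
Denote by $n_p(x),n_q(x),n_r(x)$ the numbers of terms of these sequences ($n\ge1$) that are at most $x$, and put $c=n_p+n_q-n_r$. By (\ref{prod}) and (\ref{prod2}),
\begin{equation}\label{deriv}
\Phi'(y)=\sum_{n\ge1}\Bigl(\frac1{y+p_n^2}+\frac1{y+q_n^2}-\frac1{y+r_n^2}\Bigr)
=\int_{q_1\wedge r_1}^\infty\frac{2x\,c(x)}{(y+x^2)^2}\,dx .
\end{equation}
The sequences $(q_n)$ and $(r_n)$ are arithmetic progressions with the same step. Hence $n_r-n_q$ is bounded, and $c(x)\to\infty$ as $x\to\infty$. If $q_1\le r_1$, then $c\ge0$ and $\Phi'>0$. This covers the last assertion of the lemma.

Assume $q_1>r_1$. We claim that for some $x_0\ge q_1$,
\begin{equation}\label{sign}
c(x)\le0\ \text{ for }x<x_0,\qquad c(x)\ge0\ \text{ for }x\ge x_0 .
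\end{equation}
Indeed, since $H>1$ we have $p_n>r_n$, so $c=n_p-n_r\le0$ on $(0,q_1)$. On $[q_1,\infty)$ the function $n_r-n_q$ takes values in $\{k,k+1\}$ for some integer $k$, while $n_p$ is non-decreasing and integer-valued. So (\ref{sign}) holds with $x_0=\min\{x\ge q_1:n_p(x)\ge k+1\}$.

By (\ref{deriv}),
$$
(y+x_0^2)^2\,\Phi'(y)=\int_{r_1}^\infty2x\,c(x)\Bigl(\frac{y+x_0^2}{y+x^2}\Bigr)^2dx .
$$
The fraction is positive for $y\in I$. As a function of $y$, it strictly decreases if $x<x_0$ and strictly increases if $x>x_0$. By (\ref{sign}), the integral is strictly increasing in $y$. It tends to $\infty$ by monotone convergence. The lemma follows. \fin

\pf{Proof of Theorem \ref{TRd}} Inequality (\ref{main}) says that $\Phi(0)\ge0$. By Lemma \ref{Lcrit} it is necessary. Conversely, suppose that $\Phi(0)\ge0$. By (\ref{anchor}), $\Phi$ is not strictly decreasing on $[-\beta^2,0]$. Hence $y_0<0$ in Lemma \ref{Lshape}, and $\Phi$ increases on $[0,\infty)$. So $\Phi\ge0$ there, and Lemma \ref{Lcrit} completes the proof. \fin

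The next lemma compares different values of $K$ for a fixed $H$.

\begin{lemma}\label{Lmono}
Let $0<\theta<1$. If $R_{H,K}$ is positive-definite on $\R_+$ or on $\R^d$, then so is $R_{H,\theta K}$. In the case of $\R_+$, moreover, $\widehat R_{H,\theta K}(u)>0$ for all $u$.
\end{lemma}

\pf{Proof} Both kernels vanish if $x=0$ or $y=0$, so we may remove the origin. Let $f=(|x|^{2H}+|y|^{2H})^K$ and $g=|x-y|^{2\beta}$. Then
$$
R_{H,\theta K}=f^\theta-g^\theta=R_{H,K}\,W,\qquad
W=\theta\int_0^1(\lambda f+(1-\lambda)g)^{\theta-1}d\lambda\le f^{\theta-1}.
$$
For $r>0$ the kernel $e^{-rf}$ is positive-definite, because $v\mapsto e^{-rv^K}$ is the Laplace transform of a probability measure. The kernel $e^{-rg}$ is positive-definite, because $e^{-r|x|^{2\beta}}$ is a characteristic function. Since
$$
(\lambda f+(1-\lambda)g)^{\theta-1}=\frac1{\Gamma(1-\theta)}\int_0^\infty e^{-r\lambda f}e^{-r(1-\lambda)g}r^{-\theta}dr,
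$$
and products of positive-definite kernels are positive-definite, $W$ and $R_{H,\theta K}$ are positive-definite.

On $(0,\infty)$ the kernel $W$ is continuous and homogeneous of degree $2\beta(\theta-1)$, and $0<\widetilde W(\tau)\le(2\cosh H\tau)^{K(\theta-1)}$. So $\widehat W$ is continuous, non-negative and not identically zero, and
$$
\widehat R_{H,\theta K}=\frac1{2\pi}\,\widehat R_{H,K}*\widehat W .
$$
By Lemma \ref{Lshape}, the non-negative function $\widehat R_{H,K}$ has at most two zeros. Hence the convolution is strictly positive. \fin

\pf{Proof of Corollary \ref{Cor}} The set in question is bounded and closed in $(0,\infty)$. By Lemma \ref{Lmono} it is empty or of the form $(0,K_d(H)]$. So it is non-empty if and only if $\Phi(0)\ge0$ for all small $\beta$. Taylor's formula applied to the logarithms of both sides of (\ref{main}) gives
$$
\Phi(0)=\frac{\beta^2}4\bigl[\psi'(d/2)-(1-H^{-2})\psi'(1)\bigr]
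+\frac{\beta^3}8\bigl[\psi''(d/2)+(1-H^{-3})\psi''(1)\bigr]+O(\beta^4).
$$
The second bracket is negative, since $\psi''<0$. Hence the set is non-empty if and only if the first bracket is strictly positive. As $\psi'$ is decreasing and $\psi'(1)=\pi^2/6$, this always holds for $d\le2$, and it means $H<H_d$ for $d\ge3$.

If $d=1$ and $\beta=1/2$, then $\Phi(0)>0$ by (\ref{anchor}) and Lemma \ref{Lshape}. By continuity, $K_1(H)>1/(2H)$. \fin

\pf{Proof of Theorem \ref{Thalf}} Here $A=A_+$. We use $(H,\beta)$ as parameters and put
$$
\varphi(H,\beta)=\min_{y\ge0}\Phi(y),
$$
so that bfBm exists if and only if $\varphi\ge0$. The function $\varphi$ is continuous. Indeed, an inequality $\Phi(Y+1)>\Phi(Y)$ persists under small changes of the parameters, and by Lemma \ref{Lshape} it confines the minimum to $[0,Y+1]$.

\noindent(1), (2) By (\ref{prod}) we have $B\le1$. For $\beta=1/2$ we have $A_+\equiv2$, so $\varphi(H,1/2)>0$. As $\beta\nearrow1$, $A_+(1)$ tends to $0$ and $B(1)$ has a positive limit, so $\varphi\to-\infty$. Hence $\varphi(H,\bar\beta)=0$ for some $\bar\beta\in(1/2,1)$. By Lemma \ref{Lmono}, $\varphi(H,\beta)\ge0$ implies $\varphi(H,\beta')>0$ for all $\beta'<\beta$. Therefore
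\begin{equation}\label{signphi}
\varphi(H,\beta)>0\ \text{ for }\beta<\bar\beta,\qquad\varphi(H,\beta)<0\ \text{ for }\beta>\bar\beta .
\end{equation}
This proves (2) with $\bar K=\bar\beta/H$.

For $1/2\le\beta<1$,
$$
A_+(0)=2\Gamma(2\beta)\frac{\Gamma(1-\beta)}{\Gamma(\beta)}\ge2\Gamma(2\beta)>1\ge B(0).
$$
So for $\beta=\bar\beta$ the minimum of $\Phi$, which equals $0$, is attained at some $\bar u^2>0$, and $(\bar K,\bar u)$ solves (\ref{system}). Conversely, if $(K,u)$ solves (\ref{system}) with $u>0$, then $\Phi(u^2)=\Phi'(u^2)=0$. By Lemma \ref{Lshape}, $u^2$ is the unique minimum point of $\Phi$. Thus $\varphi=0$, which gives $K=\bar K$ and $u=\bar u$.

\noindent(3) For fixed $\beta$ and $y\ge0$, the function $e_x(y)$ is strictly decreasing in $x>\beta$, and $A_+$ does not depend on $H$. By (\ref{prod}), $\varphi$ is strictly decreasing in $H$. By (\ref{signphi}) and the continuity of $\varphi$, $\bar\beta$ is strictly decreasing and continuous.

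\noindent(4) Let $H\ge2$ and $\delta=2\beta-1\in(0,1/2]$. Uniformly in $u\ge0$ and $\beta\in[1/2,3/4]$,
$$
\partial_\beta\log A_+(u)=2\psi(2\beta)+\pi\cot\pi\beta-2\operatorname{Re}\psi(1-\beta+iu)=-2\log(1+u)+O(1).
$$
Integrating from $\beta=1/2$, we obtain
$$
\log A_+(u)=\log2-\delta\log(1+u)+O(\delta).
$$
From (\ref{prod}) we have
$$
\log\Bigl(1+\frac{u^2}{4H^2}\Bigr)\le-\log B(u)\le\frac{u^2+1}{H^2}.
$$
Put $u=wH\sqrt\delta$. Then $\log(1+u)\le\log(1+H\sqrt\delta)+\log(1+w)$, and
$$
-\log B(u)\ge\log(1+\delta w^2/4)\ge\delta\log(1+w^2/4)\ge\delta\log(1+w)-\delta\log2 .
$$
These estimates bound $\Phi$ from below, and the choice $w=1$ gives a matching upper bound for its minimum. Thus
\begin{equation}\label{phias}
\varphi(H,\beta)=\log2-\delta\log(1+H\sqrt\delta)+O(\delta+H^{-2}).
\end{equation}
For large $H$ this is positive at $\delta=1/(2\log H)$ and negative at $\delta=1/\log H$. By (\ref{signphi}), $2\bar\beta-1$ lies between these two numbers. In that interval $\log(1+H\sqrt\delta)=\log H-\frac12\log\log H+O(1)$, and (\ref{large}) follows from (\ref{phias}).

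\noindent(5) Fix $\lambda>1$ and define $K$ by $1-K=\lambda(1-\beta)$, that is,
$$
1-K=\frac{\lambda(H-1)}{\lambda H-1}.
$$
As $H\searrow1$, both $K$ and $\beta$ tend to $1$. We have $|\Gamma(iu)|^2=\pi/(u\sinh\pi u)$ and $|\Gamma(\frac{1+iu}2)|^2=\pi/\cosh(\pi u/2)$, so
$$
\frac{A_+(u)}{B(u)}\to\frac{\cosh\pi u}{\lambda u\sinh(\pi u/2)}
$$
uniformly on compact subsets of $(0,\infty)$. The limit tends to $\infty$ at both ends. By Lemma \ref{Lshape} the minima converge, that is, $e^\varphi\to\lambda_0/\lambda$. Note that $\lambda_0\ge\pi>1$, since $\cosh\pi u\ge2\sinh^2(\pi u/2)$. So for $H$ close to $1$ we have $K<\bar K$ if $\lambda<\lambda_0$, and $K>\bar K$ if $\lambda>\lambda_0$. Letting $\lambda\to\lambda_0$ from both sides proves (5). \fin

\pf{Proof of Proposition \ref{Psemi}} Let $X$ be the process, and let $p=2H=1/K>1$. Differentiation shows that
$$
R_{H,K}(s,t)=2(s\wedge t)-\int_0^s\!\int_0^tk(u,v)\,dv\,du,\qquad
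k(u,v)=(p-1)(uv)^{p-1}(u^p+v^p)^{1/p-2}.
$$
Since $k\ge0$, we have $E(X_t-X_s)^2\le2|t-s|$, so we may take $X$ continuous. The kernel $k$ is symmetric and homogeneous of degree $-1$. By \cite[Theorem 319]{HLP}, its norm as an operator on $L^2(\R_+)$ is at most
$$
\int_0^\infty k(1,v)v^{-1/2}dv=\frac{\Gamma(1-K/2)^2}{\Gamma(1-K)}\le1,
$$
where the inequality follows from the log-convexity of $\Gamma$. Hence $E(\int f\,dX)^2\ge\|f\|_2^2$ for every step function $f$ with compact support.

Next, $k(1,v)$ is $O(v^{p-1})$ at $0$ and $O(v^{-p})$ at $\infty$. So $\|k(u,\cdot)\|_2=Cu^{-1/2}$ with $C<\infty$. If $f$ is supported in $[0,s]$ and $t>s$, then
$$
\Bigl|E\Bigl[(X_t-X_s)\int f\,dX\Bigr]\Bigr|
=\Bigl|\int_s^t\!\int_0^sk(u,v)f(v)\,dv\,du\Bigr|\le2C(\sqrt t-\sqrt s)\|f\|_2 .
$$
Since $X$ is Gaussian, conditioning on $\mathcal F_s=\sigma(X_r,r\le s)$ acts on $X_t-X_s$ as the orthogonal projection onto the closure of the set of such integrals. Therefore
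$$
\|E[X_t-X_s\mid\mathcal F_s]\|_{L^2}\le2C(\sqrt t-\sqrt s).
$$
By $L^2$-continuity the same bound holds for $\mathcal F_{s+}$. Summing over partitions, we see that $X$ is a continuous quasimartingale on each bounded interval. Hence it is a semimartingale \cite[Section III.4]{P}. \fin

\section{Weighted fractional Brownian motion}

\subsection{Results}

Let $Z$ be a non-explosive continuous-time Markov chain on $\Z$ with finite jump rates, and let $\tau=\inf\{t\ge0:Z_t=0\}$. At time $0$, particles are placed according to a Poisson measure with intensity $\mu$. They then move as independent copies $Z^j$ of $Z$. Define
$$
G(t)=\int_0^tP_0(Z_s=0)\,ds,\qquad N(t)=\sum_x\mu(x)P_x(\tau\le t).
$$
Thus $N(t)$ is the mean number of particles that have visited the origin by time $t$. We assume throughout that
$$
N(t)<\infty\ \text{ for all }t,\qquad\lim_{t\to\infty}N(t)=\infty .
$$
The occupation time of the origin and the current through it are
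$$
L_t=\sum_j\int_0^t1_{\{Z^j_s=0\}}ds,\qquad
J_t=\frac12\sum_j(\sgn Z^j_t-\sgn Z^j_0).
$$
We consider $J$ only for {\it symmetric} systems. By this we mean that $\mu$ and the jump rates are invariant under $x\mapsto-x$, and that $Z$ cannot change sign without visiting $0$. Given a norming $F_T>0$, put $X_T(t)=(L_{Tt}-EL_{Tt})/F_T$.

\begin{theorem}\label{Tclass}
(1) There is a norming for which the finite-dimensional distributions of $X_T$ converge as $T\to\infty$, with a non-degenerate limit at $t=1$, if and only if $G$ and $N$ are regularly varying at infinity.

\noindent(2) Let $G$ and $N$ be regularly varying with indices $b$ and $\kappa$, and put
$$
a=\kappa+b-1,\qquad F_T=G(T)\sqrt{N(T)} .
$$
Then $0\le b\le1$ and $b\le1+a$. If $a>-1$, the limit of $X_T$ is the centered Gaussian process with covariance
$$
\frac{\Gamma(1+\kappa)\Gamma(1+b)}{\Gamma(1+a)}\,Q_{a,b}.
$$
In the remaining case $\kappa=b=0$, the limit is constant on $t>0$. If $b>0$, the convergence holds in law in $C([0,\infty))$.

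\noindent(3) Assume in addition that the system is symmetric and $0<b<1$. Then the finite-dimensional distributions of $(X_T(t),J_{Tt}/\sqrt{N(T)})_{t\ge0}$ converge to those of a pair of independent centered Gaussian processes. The second one has covariance
$$
\frac{\Gamma(1+\kappa)}{4\Gamma(1+a)\Gamma(1-b)}\,Q_{a,-b}.
$$
\end{theorem}

The next theorem answers the question of \cite{BGT1} for wfBm.

\begin{theorem}\label{Treal}
Every wfBm with parameters satisfying (\ref{range}) is, up to a constant factor, one of the limits in Theorem \ref{Tclass}. In particular, let $0<b<1$ and $b\le1+a$. Let $Z$ jump from $x$ to each of the sites $x\pm1$ at rate $(1+|x|)^{2-1/b}$, and let
$$
\mu(x)=(1+|x|)^{(1+a)/b-2}.
$$
Then the fluctuations of the occupation time and of the current converge to multiples of independent wfBm's with parameters $(a,b)$ and $(a,-b)$, respectively.
\end{theorem}

\begin{remark}
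{\rm (a) In Theorem \ref{Treal}, the condition $b\le1+a$ is equivalent to $\sum_x\mu(x)=\infty$. The system does not depend on $T$. No high-density limit is needed, even for $b=1+a$.

\noindent(b) For $a=0$ one system gives two independent fBm's, with Hurst parameters $(1+b)/2$ and $(1-b)/2$. The case $b=1/2$ is that of simple random walks with constant intensity.

\noindent(c) Parts (1) and (2) of Theorem \ref{Tclass} do not use the structure of $\Z$, so they hold for any countable state space.}
\end{remark}

\subsection{Proofs}

We use the standard theorems on regular variation from \cite[Sections 1.4, 1.5 and 1.7]{BGTe}. In this section $\widehat U(\lambda)=\int_{[0,\infty)}e^{-\lambda t}dU(t)$, and $*$ denotes Stieltjes convolution.

Let $\PP=\sum_x\mu(x)P_x$, and let $\EE$ denote integration with respect to this $\sigma$-finite measure. If $Y=\sum_jf(Z^j)$, then the $k$th cumulant of $Y$ is $\EE f^k$, and
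\begin{equation}\label{clt}
\log Ee^{i(Y-EY)}=-\tfrac12\EE f^2+O(\EE|f|^3).
\end{equation}
Put $\ell_t=\int_0^t1_{\{Z_s=0\}}ds$, $m(t)=\PP(Z_t=0)$, $M(t)=\int_0^tm(u)du$ and $V(t)=\Var L_t$. The Markov property gives Kac's moment formula $\EE\ell_t^k=k!\,(N*G^{*k})(t)$. In particular,
$$
M=N*G,\qquad V=2N*G*G .
$$
In the same way we get
\begin{equation}\label{cov}
\Cov(L_s,L_t)=\int_0^{s\wedge t}[G(t-u)+G(s-u)]\,dM(u),
\end{equation}
\begin{equation}\label{mom}
\EE\ell_t^{k+1}\le(k+1)G(t)\,\EE\ell_t^k,\qquad
\EE(\ell_t-\ell_s)^k\le k!\,N(t)G(t-s)^k\quad(s<t).
\end{equation}
Since $E_x\ell_t\le G(t)$ for all $x$, the function $G$ is subadditive. Hence
\begin{equation}\label{Vlow}
V(t)\ge2N(t/3)G(t/3)^2\ge\tfrac29N(t/3)G(t)^2 .
\end{equation}

\pf{Proof of Theorem \ref{Tclass}} We first prove (2), which includes the sufficiency in (1).

\noindent(2) The functions $G$ and $N$ are non-decreasing and $G(t)\le t$. So $0\le b\le1$ and $\kappa\ge0$, and the latter is the inequality $b\le1+a$. Since $\widehat M=\widehat N\widehat G$, Karamata's Tauberian theorem gives
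\begin{equation}\label{M}
M(t)\sim\frac{\Gamma(1+\kappa)\Gamma(1+b)}{\Gamma(2+a)}N(t)G(t).
\end{equation}
So the measures $d_uM(Tu)/M(T)$ converge weakly on bounded intervals, to $(1+a)u^adu$ if $a>-1$, and to $\delta_0$ if $a=-1$. The functions $G(Tr)/G(T)$ are bounded on bounded intervals and converge to $r^b$ uniformly on compact subsets of $(0,\infty)$. The limit measure has no atoms in $(0,\infty)$. Therefore (\ref{cov}) shows that the covariance of $X_T$ converges to the stated limit, which is constant if $a=-1$. By (\ref{mom}),
$$
\EE\ell_{Tt}^3/F_T^3=O(N(T)^{-1/2})\to0 .
$$
Applying (\ref{clt}) to linear combinations, we obtain the convergence of finite-dimensional distributions.

Let $b>0$ and $t_0>0$. By Potter's bounds and the inequality $G(r)\le r$, we have $G(Th)/G(T)\le Ch^{b/2}$ for all $h\le t_0$ and all large $T$. By (\ref{mom}), for $k\ge2$ and $s,t\le t_0$ the $k$th cumulant of $X_T(t)-X_T(s)$ is at most $C_k|t-s|^{kb/2}$ in absolute value. Hence
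$$
E|X_T(t)-X_T(s)|^{2n}\le C_n'|t-s|^{nb}.
$$
Taking $n>1/b$ gives tightness.

\noindent(1) It remains to prove necessity. By (\ref{clt}), (\ref{mom}) and (\ref{Vlow}), the variables $(L_t-EL_t)/\sqrt{V(t)}$ are asymptotically standard normal and have bounded fourth moments as $t\to\infty$. Since $X_T(1)$ has a non-degenerate limit, $V(T)/F_T^2$ tends to a positive finite constant. So we may assume $F_T^2=V(T)$.

The convergence of $X_T(t)$ now implies that $V(Tt)/V(T)$ has a finite limit for every $t>0$. The limits for $t$ and $1/t$ have product $1$, so they are positive. Thus $V$ is regularly varying.

By uniform integrability, the covariance $C_T(s,t)$ of $X_T$ converges pointwise. By Potter's bounds it is dominated by a polynomial in $s$ and $t$. Also $C_T\ge0$, and $C_T(s,t)\ge1$ for $s,t\ge1$, by (\ref{cov}). Hence, for all $\lambda,\lambda'>0$,
$$
\lambda\lambda'\int_0^\infty\!\!\int_0^\infty e^{-\lambda s-\lambda't}C_T(s,t)\,ds\,dt
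=\frac{\widehat M((\lambda+\lambda')/T)\,[\widehat G(\lambda/T)+\widehat G(\lambda'/T)]}{V(T)}
$$
converges to a positive finite limit. Put $h_T(z)=\widehat G(z/T)/\widehat G(1/T)$ for $\operatorname{Re}z>0$. Comparing the pair $(\lambda,2-\lambda)$ with the pair $(1,1)$, we find that
\begin{equation}\label{hT}
h_T(\lambda)+h_T(2-\lambda)\quad\text{converges for every }0<\lambda<2 .
\end{equation}
We have $|h_T(z)|\le h_T(\operatorname{Re}z)$. This is at most $1$ if $\operatorname{Re}z\ge1$, and by (\ref{hT}) it is bounded as $T\to\infty$ if $0<\operatorname{Re}z<1$. By Montel's theorem, $(h_T)$ is a normal family.

Let $\Delta$ be the difference of two subsequential limits. It is analytic for $\operatorname{Re}z>0$ and bounded for $\operatorname{Re}z\ge1$. By (\ref{hT}) it satisfies $\Delta(z)=-\Delta(2-z)$ for $0<\operatorname{Re}z<2$. This relation extends $\Delta$ to a bounded entire function. Since $\Delta(1)=0$, Liouville's theorem gives $\Delta\equiv0$.

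So $h_T(\lambda)$ converges, and the limit is at least $1$ for $0<\lambda\le1$. Therefore $\widehat G$ is regularly varying at $0$. The same is then true of $\widehat N=\widehat V/(2\widehat G^2)$. By Karamata's theorem, $G$ and $N$ are regularly varying.

\noindent(3) By symmetry, $EJ_t=0$ and $\Cov(L_s,J_t)=0$. For $0\le s<t$, let $\Lambda(s,t)$ be the $\PP$-measure of the set of paths that visit $0$ during $[s,t]$. Only these paths contribute to $J_t-J_s$. Reflecting such a path after its first visit to $0$ in $[s,t]$ preserves $\PP$ and changes the sign of $\sgn Z_s\sgn Z_t$. Hence
\begin{equation}\label{varJ}
\Var(J_t-J_s)=\tfrac12\Lambda(s,t)-\tfrac14(m(s)+m(t)).
\end{equation}
Let $q$ be the jump rate at $0$, which is positive because $b<1$. Let $\Pi(r)$ be the probability that an excursion from $0$ lasts longer than $r$. Decomposing according to the last exit from $0$, we obtain
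\begin{equation}\label{last}
\Lambda(s,t)=N(t)-q\int_0^s\Pi(t-u)\,dM(u),
\end{equation}
and likewise $1=P_0(Z_t=0)+q\int_0^t\Pi(t-u)\,dG(u)$. The last identity gives
$$
q\int_0^\infty e^{-\lambda r}\Pi(r)\,dr=\frac1{\lambda\widehat G(\lambda)}-1 .
$$
By Karamata's theorem and the monotone density theorem,
$$
q\,\Pi(r)\sim\frac1{\Gamma(1+b)\Gamma(1-b)G(r)} .
$$
Put $c=\Gamma(1+\kappa)/(\Gamma(1+a)\Gamma(1-b))$, so that $t^\kappa=c\int_0^tu^a(t-u)^{-b}du$. In (\ref{last}) the argument of $\Pi$ is at least $t-s$, so we can pass to the limit using (\ref{M}). This yields
$$
\frac{\Lambda(Ts,Tt)}{N(T)}\to t^\kappa-c\int_0^su^a(t-u)^{-b}du=c\int_s^tu^a(t-u)^{-b}du .
$$
We have $m(Tt)\le\Lambda(Ts,Tt)$ for every $s<t$, and letting $s\nearrow t$ shows that $m(Tt)=o(N(T))$. Also $m(0)=o(N(T))$. So (\ref{varJ}) gives, for all $0\le s<t$,
$$
\frac{\Var(J_{Tt}-J_{Ts})}{N(T)}\to\frac c2\int_s^tu^a(t-u)^{-b}du
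=\frac c4\bigl[Q_{a,-b}(t,t)+Q_{a,-b}(s,s)-2Q_{a,-b}(s,t)\bigr].
$$
Since $J_0=0$, the covariances converge to $\frac c4Q_{a,-b}$.

Finally, each particle contributes at most $1$ in absolute value to $J_{Tt}$, and it contributes only if $\tau\le Tt$. Hence the third moments in (\ref{clt}) are again $O(N(T)^{-1/2})$. The joint limit is therefore Gaussian. Its two components are uncorrelated, so they are independent. \fin

\pf{Proof of Theorem \ref{Treal}} Let $0<b<1$ and $b\le1+a$. The system is symmetric. The chain does not explode, because its jump chain is the recurrent simple random walk. We must show that $G$ and $N$ are regularly varying with indices $b$ and $\kappa=1+a-b$, and that $N\to\infty$. The scaling argument below is familiar from the theory of Krein strings (see \cite{Kas}).

The function $u_\lambda(x)=E_xe^{-\lambda\tau}$ is non-increasing for $x\ge0$. It satisfies $u_\lambda(0)=1$ and
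$$
u_\lambda(x+1)-2u_\lambda(x)+u_\lambda(x-1)=\lambda(1+x)^{1/b-2}u_\lambda(x),\qquad x\ge1 .
$$
Let $\rho=\lambda^{-b}\ge2$, and let $U_\rho$ be the piecewise linear function with $U_\rho(x/\rho)=u_\lambda(x)$. Then $U_\rho$ is convex, bounded and non-increasing, and
\begin{equation}\label{ode}
-U_\rho'(y+)=\int_{(y,\infty)}U_\rho\,d\sigma_\rho,\qquad
\sigma_\rho=\rho^{1-1/b}\sum_{x\ge1}(1+x)^{1/b-2}\delta_{x/\rho}.
\end{equation}
As $\rho\to\infty$, $\sigma_\rho$ converges weakly to $y^{1/b-2}dy$ on bounded intervals. Moreover, $\sigma_\rho([0,y])\le Cy^{1/b-1}$ for $y\ge1$. Integrating (\ref{ode}) over $[y,2y]$, we get for $y\ge1$
$$
U_\rho(y)\ge U_\rho(2y)\int_{(y,2y]}(z-y)\,\sigma_\rho(dz)\ge c\,y^{1/b}\,U_\rho(2y),
$$
with $c>0$ independent of $\rho$. By iteration, $U_\rho(y)\le C_ry^{-r}$ for every $r>0$, uniformly in $\rho$.

It follows from (\ref{ode}) that the functions $U_\rho$ are uniformly Lipschitz. Every subsequential limit $U$ satisfies
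$$
U''=y^{1/b-2}U,\qquad U(0)=1,\qquad U(\infty)=0 .
$$
By the maximum principle this problem has at most one solution, so $U_\rho\to U$. Hence
$$
\rho(1-u_\lambda(1))=-U_\rho'(0+)\to\int_0^\infty U(y)y^{1/b-2}dy\in(0,\infty).
$$
The total jump rate at $0$ is $2$, so
$$
\widehat G(\lambda)=\frac1{\lambda+2(1-u_\lambda(1))}\sim C_1\lambda^{-b}\qquad\text{as }\lambda\to0 .
$$
Furthermore,
$$
\widehat N(\lambda)=\sum_{x\in\Z}(1+|x|)^{\kappa/b-1}U_\rho(|x|/\rho)\sim
\begin{cases}C_2\lambda^{-\kappa}&\text{if }\kappa>0,\\ 2b\log(1/\lambda)&\text{if }\kappa=0,\end{cases}
$$
where $C_1,C_2>0$. By Karamata's theorem, $G$ and $N$ have the required properties. Theorem \ref{Tclass} now gives all the parameters in (\ref{range}) with $0<|b|<1$.

It remains to treat $b=0$ and $b=1$. Put $\kappa=1+a-b\ge0$. Let $\mu(-n)=n^{\kappa-1}$ for $n\ge1$, and $\mu=0$ elsewhere. Let the particles step to the right at rate $1$. Then
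$$
\widehat N(\lambda)=\sum_{n\ge1}n^{\kappa-1}(1+\lambda)^{-n},
$$
so $N$ is unbounded and regularly varying with index $\kappa$. If the particles continue past the origin, then $G(t)=1-e^{-t}$ and $b=0$. If they stop at the origin, then $G(t)=t$ and $b=1$. In both cases Theorem \ref{Tclass}(2) applies. \fin

\end{document}
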